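\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\BfPara}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\PPAD}{\textbf{PPAD}}
\newcommand{\PLS}{\textbf{PLS}}
\newcommand{\FP}{\textbf{FP}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\clip}{\mathrm{clip}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\src}{\mathrm{src}}
\newcommand{\Tardos}{\textsc{Tardos}}
\newcommand{\Balanced}{\textsc{Balanced-Tardos}}

\title{{\bf Packing and Piercing 2-Intervals:\\ Tardos's Theorem is PPAD-Complete}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A 2-interval consists of one interval on each of two parallel lines.
Tardos proved in 1995 that every finite family of 2-intervals has a
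matching $M$ and a transversal $T$ with $|T| \le 2|M|$. All known
proofs of this inequality are topological, and none of them finds $M$
and $T$ efficiently.

We prove that finding such a pair is \PPAD-complete. The problem is
hard even when a minimum transversal and the size of a maximum matching
are supplied with the input. For families of $N$ members and any fixed
$\epsilon > 0$, it stays hard when the requirement is weakened to
$|T| \le 2|M| + N^{1-\epsilon}$. Thus no proof of Tardos's theorem can
yield a polynomial-time algorithm unless \PPAD\ is in \FP, and none can
yield a local search algorithm unless \PPAD\ is in \PLS.

We also show that it is \PPAD-complete either to stab a family of
axis-parallel rectangles with $t$ horizontal and $t$ vertical lines, or
to find $t+1$ of them with disjoint projections on both axes. This
holds even if all the rectangles are nearly unit squares.
\end{abstract}

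\section{Introduction}

Many min-max theorems of combinatorics come with algorithms. K\H{o}nig's
theorem on bipartite graphs is proved by augmenting paths, and Gallai's
theorem on intervals is proved by a greedy scan. The subject of this
paper is a setting that contains both of these, and in which the
optimal min-max inequality has only ever been reached through topology.
We begin with two descriptions of the setting and a statement of the
inequality.

\textbf{2-intervals.} A clinic has one scanner and one operating room.
Each patient requests a fixed period in the scanner and a fixed period
in the operating room, and needs both. A set of requests with no
conflicts is a \emph{matching}. To explain why it cannot serve many
more patients, the clinic may exhibit a \emph{transversal}: a short
list of instants on the two calendars such that every request uses one
of them. With only one calendar we are in Gallai's setting. If every
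period is a single instant, then the requests are the edges of a
bipartite graph and we are in K\H{o}nig's.

\textbf{Rectangles and lines.} Draw the two calendars as coordinate
axes. A request becomes a rectangle, and a transversal becomes a set of
horizontal and vertical lines that stabs every rectangle. A matching is
a set of rectangles no two of which meet a common horizontal or
vertical line.

\textbf{Tardos's theorem.} Let $\nu$ be the size of a largest matching
and $\tau$ the size of a smallest transversal. Answering a question of
Gy\'arf\'as and Lehel \cite{GL}, Tardos \cite{Tardos} proved the tight
bound $\tau \le 2\nu$. His proof was the first use of topology in a
piercing problem. Several other proofs have been found since, but no
non-topological one is known \cite[Section~3.2]{MZ}. Ben-David, Grant,
Ma and Sharpe \cite{BGMS} showed that the factor 2 can be attained by
an algorithm that has an oracle for a \PPAD-complete fixed-point
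problem. To our knowledge it has remained open whether such an oracle
is necessary.

\subsection{Our Contributions}

We consider two questions about Tardos's theorem.

\begin{enumerate}
\item Can the matching and the transversal that it promises be found
efficiently?
\item If not, does it help to allow some slack in the inequality?
\end{enumerate}

We settle the first question by determining the complexity of the
search problem.

\begin{itemize}
\item It is \PPAD-hard to find a matching $M$ and a transversal $T$
with $|T| \le 2|M|$. In the hard instances $\tau = 2\nu - 1$, and a
minimum transversal is known in advance (Section~\ref{sec:ppad}).
\item It is \PPAD-hard to find either a transversal with $t$ points on
each line or a matching of size $t+1$, even when all intervals have
nearly the same length (Section~\ref{sec:ppad}).
\item Both problems lie in \PPAD, and hence are complete for it
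(Section~\ref{sec:member}). This direction is essentially known
\cite{Kaiser,BGMS}; we include a short proof.
\end{itemize}

In particular, a proof of Tardos's theorem that starts from an easy
configuration and improves an efficiently computable potential by
efficiently computable steps would place \PPAD\ inside \PLS. This is so
even if the number of steps is exponential.

For the second question, we rule out polynomially small slack.

\begin{itemize}
\item For each fixed $\epsilon > 0$, it is \PPAD-hard to achieve
$|T| \le 2|M| + N^{1-\epsilon}$ in a family of $N$ members. Hence the
ratio $2+\xi$ cannot be achieved in time polynomial in the input length
and $1/\xi$, unless \PPAD\ is in \FP\ (Section~\ref{sec:approx}).
\end{itemize}

The difficulty in proving hardness is that a solution need not look
like a fixed point. The topological proofs produce a carefully balanced
partition of the two lines, but the theorem retains only a large
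matching, and any large matching is acceptable. Our family must
therefore be rich enough that no small set of points pierces it, and
also sparse enough that \emph{every} large matching solves a hard
system of equations. We obtain the two properties from a single scoring
rule for pairs of intervals.

\subsection{Related Work}

Kaiser \cite{Kaiser} simplified Tardos's proof and extended it to $d$
lines, where $\tau \le (d^2-d)\nu$. Proofs from variants of the KKM
theorem appear in \cite{AKZ,AHZ}, and a proof from Brouwer's theorem
appears in \cite{BMZ}. Alon \cite{Alon} gave an elementary proof of
$\tau \le 2d^2\nu$. See \cite{MZ} for a survey.

On the algorithmic side, let $\tau^*$ be the value of the natural
linear program for 2-intervals. One can efficiently find a transversal
of size at most $2\tau^*$ \cite{GIK} and a matching of size at least
$\tau^*/4$ \cite{BHNSS}, and so a pair with $|T| \le 8|M|$. Finding a
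maximum matching is \textbf{APX}-hard \cite{BHNSS}. That result does not
bear on our problem, which always has an easily checked solution. The
closest earlier work is \cite{BGMS}, which gives the upper bound
described above.

The class \PPAD\ is due to Papadimitriou \cite{Papadimitriou}. Several
other combinatorial existence theorems are known to be complete for it.
Recent examples concern kernels in perfect graphs \cite{Csaji} and
connected envy-free cake cutting with additive valuations
\cite{KRS,MS}, the latter following earlier work on general preferences
\cite{DQS}. In those problems, stability or envy-freeness is part of
the required output. In ours, the members of the matching only have to
be disjoint and numerous.

We use three ideas from earlier work. We reduce from the
\textsc{Pure-Circuit} problem of Deligkas, Fearnley, Hollender and
Melissourgos \cite{DFHM}, simulating its gates by piecewise linear
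functions as they do. We represent a number by the displacement of a
cut, as is common in hardness proofs for cake cutting (see, e.g.,
\cite{MS}). Finally, we handle transversals that are split unevenly
between the lines by including all 2-intervals of large total length
and applying the inequality of arithmetic and harmonic means. This
device appears in an example of Aharoni, Kaiser and Zerbib
\cite[Section~2]{AKZ}.

\section{Definitions}
\label{sec:definitions}

We write $|I|$ for the length of an interval $I$. For a real number $s$
we write $s^+ = \max(s,0)$, $s^- = \max(-s,0)$, and
$\clip(s) = \min(1,s^+)$.

\subsection{2-Intervals}

Fix two disjoint copies of the real line, called \emph{tracks} 1 and 2.
A \emph{2-interval} is the union of two nonempty compact intervals, one
on each track. Let $\F$ be a finite nonempty family of 2-intervals,
given by listing the rational endpoints of all its members. A
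\emph{matching} is a set of pairwise disjoint members. A
\emph{transversal} is a set of points of the tracks that meets every
member. We denote the maximum size of a matching by $\nu(\F)$ and the
minimum size of a transversal by $\tau(\F)$.

\begin{definition}
In the problem \Tardos, we are given $\F$ and must find a matching $M$
and a transversal $T$ with $|T| \le 2|M|$.
\end{definition}

\begin{definition}
In the problem \Balanced, we are given $\F$ and an integer $t$ with
$0 \le t \le |\F|$. We must find either a transversal with at most $t$
points on each track or a matching of size $t+1$.
\end{definition}

Both problems always have solutions \cite{Tardos,Kaiser}; this also
follows from Section~\ref{sec:member}. The second is the problem about
rectangles stated in the abstract.

\subsection{Pure-Circuit}

An instance of \textsc{Pure-Circuit} consists of a set of nodes and a
set of gates. Each gate involves three distinct nodes, and each node is
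an output of exactly one gate. A solution gives each node a value in
$\{0,1,\bot\}$, subject to the following conditions.

\begin{enumerate}
\item {\bf NOR gate} (two inputs, one output): if both inputs are 0,
then the output is 1. If either input is 1, then the output is 0.
\item {\bf PURIFY gate} (one input, two outputs): at least one output
is in $\{0,1\}$. If the input is in $\{0,1\}$, then both outputs equal
the input.
\end{enumerate}

\begin{theorem}[\cite{DFHM}]
\label{thm:pure}
\textsc{Pure-Circuit} is \PPAD-complete.
\end{theorem}

\section{Hardness of Finding a Matching and a Transversal}
\label{sec:hardness}

In Section~\ref{sec:systems} we rewrite a circuit as a system of
equations whose variables are divided between the two tracks. In
Section~\ref{sec:family} we build a family of 2-intervals from such a
system. Section~\ref{sec:ppad} analyzes the family and proves the main
theorem, and Section~\ref{sec:approx} extends it to approximate
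solutions.

\subsection{Two-Sided Systems}
\label{sec:systems}

A \emph{two-sided system} has a set of real variables, each assigned to
track 1 or track 2, and a set of \emph{terms}. A term $\theta$ has a
\emph{source} variable $\src(\theta)$, a \emph{target} variable on the
other track, and a function $\phi_\theta(s) = \clip(as+b)$, where $a$
and $b$ are integers and $|a| \le 6$. Every variable is the target of
one or two terms. A \emph{solution} is an assignment such that every
variable $z$ satisfies
\begin{equation}
\label{eqn:system}
\Bigl|\, z - \sum_{\theta \text{ with target } z}
\phi_\theta(\src(\theta)) \Bigr| \le \frac{1}{20}.
\end{equation}

\begin{lemma}
\label{lem:system}
It is \PPAD-hard to solve a two-sided system.
\end{lemma}

\begin{proof}
Take an instance of \textsc{Pure-Circuit}. For each node $v$, create a
variable $x_v$ on track 1 and a variable $y_v$ on track 2. For each
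input $u$ of the gate that outputs $v$, create a term with source
$x_u$, target $y_v$ and function $\clip$. Also create a term with
source $y_v$, target $x_v$ and function
\[
f_v(s) = \begin{cases}
\clip(2-3s) & \text{if $v$ is the output of a NOR gate,}\\
\clip(6s-1) & \text{if $v$ is the first output of a PURIFY gate,}\\
\clip(6s-4) & \text{if $v$ is the second output of a PURIFY gate.}
\end{cases}
\]
Given a solution of the system, assign to $v$ the value $f_v(y_v)$ if
this is 0 or 1, and $\bot$ otherwise. By (\ref{eqn:system}), if a node
$u$ receives the value 0 or 1, then $\clip(x_u)$ is within $1/20$ of
that value.

Consider a NOR gate with output $v$. If both inputs are 0, then
$y_v \le 3/20 < 1/3$, so $v$ receives 1. If some input is 1, then
$y_v \ge 9/10 > 2/3$, so $v$ receives 0.

Consider a PURIFY gate with first output $v$ and second output $w$. If
the input is 0, then $y_v, y_w \le 1/10 < 1/6$, so both outputs receive
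0. If it is 1, then $y_v, y_w \ge 9/10 > 5/6$, so both receive 1. In
every case $|y_v - y_w| \le 1/10$. If $v$ receives $\bot$, then
$y_v < 1/3$. Hence $y_w < 2/3$, and $w$ receives 0.
\end{proof}

\subsection{The Family}
\label{sec:family}

Fix a two-sided system with $m \ge 1$ terms. We use the parameters
\[
B = 1200, \quad \kappa = \frac{1}{100}, \quad \lambda = \frac{1}{200},
\quad g = Bm, \quad n = 3g, \quad
\eta = \frac{1}{n^2}, \quad \delta = \frac{1}{n^3}, \quad K = n^6.
\]
Note that $n \ge 3600$. All intervals will lie in the segment $[0,n]$
of their track. We call $[i-1,i]$ the $i$th \emph{slot} of the track,
for $1 \le i \le n$.

In the intended matching, each track is covered almost exactly by $n$
intervals, each close to a slot. A variable $z$ is represented by a run
of intervals that have all been shifted to the right by $\delta z$. The
shift is created by making some intervals before the run slightly
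longer than 1, and it is undone by making some intervals after the run
slightly shorter than 1.

\subsubsection*{Gadgets}

For each term $\theta$ we create $B$ \emph{gadgets}, so there are $g$
gadgets in all. Each such gadget $G$ has the source and the target of
$\theta$, and the function
\[
\psi_G(s) = \frac{\delta}{B}\,\phi_\theta(s/\delta).
\]
This function takes values in $[0,\delta/B]$, and it is
$\lambda$-Lipschitz because $6/B = \lambda$. The gadget owns three
slots on each track.

\begin{enumerate}
\item On the track of its source, it owns three consecutive
\emph{reader} slots.
\item On the track of its target, it owns a \emph{push} slot, a
\emph{pull} slot, and a \emph{spare} slot.
\end{enumerate}

Reader slots and spare slots are called \emph{plain}. The \emph{sign}
of a slot is $+1$ for a push slot, $-1$ for a pull slot, and $0$ for a
plain slot.

\subsubsection*{Blocks}

Each variable $z$ has a \emph{block} of consecutive slots on its track.
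From left to right, the block contains

\begin{enumerate}
\item the push slots of all gadgets with target $z$;
\item the triples of reader slots of all gadgets with source $z$;
\item the pull slots and spare slots of all gadgets with target $z$.
\end{enumerate}

The blocks of a track are placed one after another in any order.
Together they use exactly $3g = n$ slots.

\subsubsection*{Scores}

An interval $I$, open or closed, with endpoints $\ell < r$ \emph{fits}
slot $i$ if $|\ell - (i-1)| \le 1/4$ and $|r - i| \le 1/4$. In this
case we define its \emph{offset} and its \emph{excess} by
\[
o(I) = \ell - (i-1), \qquad e(I) = |I| - 1.
\]
An interval fits at most one slot, and it contains the midpoint of any
slot that it fits.

Let $I$ and $J$ be intervals on different tracks. We call the pair
\emph{admissible} in the following two cases. In each case we attach a
\emph{residual} $u$ to $I$ and a residual $w$ to $J$.

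\begin{enumerate}
\item Both $I$ and $J$ fit plain slots, possibly of different gadgets.
Then $u = e(I)$ and $w = e(J)$.
\item $I$ fits the push or pull slot of a gadget $G$, and $J$ fits a
reader slot of the same gadget. Then $u = e(I) - \sigma\psi_G(o(J))$
and $w = e(J)$, where $\sigma$ is the sign of the slot of $I$.
\end{enumerate}

The \emph{score} of an admissible pair is
\[
h(u,w) = u + w - \kappa(|u| + |w|).
\]
The function $h$ is symmetric, and it is $(1+\kappa)$-Lipschitz in each
argument.

\subsubsection*{Members}

A \emph{grid interval} is a closed subinterval of $[0,n]$ whose
endpoints are multiples of $1/K$. The family $\F$ consists of the
unions $I \cup J$ of two grid intervals, one on each track, that are of
at least one of the following kinds.

\begin{itemize}
\item {\bf Long}: $|I| + |J| \ge 2 + \eta$.
\item {\bf Regular}: the pair is admissible and has score at least
$-6/K$.
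\end{itemize}

There are at most $(nK+1)^4$ pairs to test, so $\F$ can be listed in
polynomial time.

\subsection{PPAD Hardness}
\label{sec:ppad}

We first show that $\F$ has no small transversal. The heart of the
argument is the next lemma. The quantities $u+w$ essentially cancel
over a partition of the tracks. The lemma says that, because there is
enough choice in forming admissible pairs, some pair can also pay the
penalty $\kappa(|u|+|w|)$.

\begin{lemma}
\label{lem:pair}
Suppose that on each track, $n-1$ points divide $(0,n)$ into $n$ open
intervals, called \emph{cells}, and that the $i$th cell fits slot $i$
for every $i$. Then some admissible pair of cells has nonnegative
score.
\end{lemma}

\begin{proof}
Suppose that every admissible pair of cells has negative score. A cell
inherits the owner, the type and the sign of its slot. For a gadget
$G$, let $o_G$ be the offset of its middle reader cell. For a cell $C$
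of $G$ with sign $\sigma$, define
\[
\val(C) = e(C) - \sigma\psi_G(o_G).
\]
The excesses on a track add up to 0, and the push and pull cells of a
gadget lie on the same track. Therefore
\begin{equation}
\label{eqn:zero}
\sum_{C \text{ on track } k} \val(C) = 0 \qquad (k = 1,2).
\end{equation}
Let $S_G$ be the sum of $|\val(C)|$ over the six cells of $G$, and let
$S = \sum_G S_G$. Let $\alpha_G^k$ be the largest value of the three
cells of $G$ on track $k$. Put
\[
D_G^k = \sum_{C \text{ of } G \text{ on track } k}
\bigl(\alpha_G^k - \val(C)\bigr), \qquad
D^k = \sum_G D_G^k, \qquad D = D^1 + D^2.
\]
All the summands are nonnegative. By (\ref{eqn:zero}),
\begin{equation}
\label{eqn:Dk}
D^k = 3\sum_G \alpha_G^k.
\end{equation}
We will derive two incompatible inequalities between $D$ and $S$.

\BfPara{Pairs within a gadget}
The offset of a cell exceeds the offset of the preceding cell by the
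excess of the preceding cell. The value of a reader cell is its excess.
So each of the three reader cells of $G$ has offset within $S_G$ of
$o_G$.

Now let $C$ be the push, pull or spare cell of $G$, and let $C'$ be a
reader cell of $G$. This pair is admissible. The residual of $C'$ is
$\val(C')$, and the residual of $C$ is within $\lambda S_G$ of
$\val(C)$. Since the score is negative,
\[
\val(C) + \val(C')
< \kappa\bigl(|\val(C)| + |\val(C')|\bigr) + (1+\kappa)\lambda S_G
\le (\kappa + 2\lambda) S_G = \frac{S_G}{50}.
\]
This covers all nine pairs of cells of $G$ on different tracks, so
$\alpha_G^1 + \alpha_G^2 < S_G/50$. Summing over $G$ and using
(\ref{eqn:Dk}), we get
\begin{equation}
\label{eqn:first}
D < \frac{3S}{50}.
\end{equation}

\BfPara{The best plain pair}
Let $P_k$ be the largest value of a plain cell on track $k$. Every
gadget has a plain cell on each track, so
\begin{equation}
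\label{eqn:alpha}
\alpha_G^k \le P_k + D_G^k.
\end{equation}
By (\ref{eqn:Dk}), the sum of the left side over $G$ is nonnegative.
Hence $gP_k + D^k \ge 0$, which gives $gP_k^- \le D^k$.

The two plain cells that attain $P_1$ and $P_2$ form an admissible
pair. Its score is
\[
h(P_1,P_2) = (1-\kappa)(P_1^+ + P_2^+) - (1+\kappa)(P_1^- + P_2^-) < 0,
\]
and so
\[
g(P_1^+ + P_2^+) \le \frac{1+\kappa}{1-\kappa}\,D \le \frac76 D.
\]
By (\ref{eqn:zero}), $S$ is twice the sum of the positive values.
Using (\ref{eqn:alpha}) again,
\begin{equation}
\label{eqn:second}
S \le 6\sum_{G,k} (\alpha_G^k)^+
\le 6g(P_1^+ + P_2^+) + 6D \le 13D.
\end{equation}
Together, (\ref{eqn:first}) and (\ref{eqn:second}) give
$S < \frac{39}{50}S$. This is impossible because $S \ge 0$.
\end{proof}

\begin{lemma}
\label{lem:tau}
$\tau(\F) = 2n-1$. A minimum transversal is formed by the points
$1, 2, \ldots, n-1$ on track 1 and the $n$ midpoints of the slots on
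track 2.
\end{lemma}

\begin{proof}
Every regular member contains the midpoint of a slot on track 2. A
subinterval of $[0,n]$ that avoids the listed points on its track has
length at most 1, so every long member also contains a listed point.
Thus $\tau(\F) \le 2n-1$.

Now let $T$ be a set of at most $2n-2$ points. We will find a member
that avoids $T$ and lies inside $(0,n)$ on both tracks. For this
purpose we may discard the points outside $(0,n)$ and then add points
until there are exactly $2n-2$. They divide the two copies of $(0,n)$
into $n-r$ and $n+r$ open cells respectively, for some integer $r$ with
$|r| < n$. Let $L_k$ be the length of a longest cell on track $k$. Then
$L_1, L_2 > 1/2$.

The \emph{rounding} of an open interval of length greater than $1/2$ is
the largest grid interval contained in it. Rounding moves each endpoint
by at most $1/K$.

\begin{itemize}
\item[Case 1:] $L_1 + L_2 \ge 2 + 2\eta$. The roundings of the two
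longest cells have total length at least $2 + 2\eta - 4/K \ge 2+\eta$.
They form a long member that avoids $T$.

\item[Case 2:] $L_1 + L_2 < 2 + 2\eta$. If $r$ were nonzero, we would
have
\[
L_1 + L_2 \ge \frac{n}{n-r} + \frac{n}{n+r} = \frac{2n^2}{n^2-r^2}
> 2 + \frac{2}{n^2} = 2 + 2\eta.
\]
So $r = 0$. Then $L_1, L_2 \ge 1$, and hence $L_1, L_2 < 1 + 2\eta$.
The $i$th point on either track therefore lies between
$n - (n-i)(1+2\eta)$ and $i(1+2\eta)$, so it is within $2n\eta = 2/n$
of $i$. It follows that the $i$th cell and its rounding both fit slot
$i$.

By Lemma~\ref{lem:pair}, some admissible pair of cells has nonnegative
score. Rounding changes each excess by at most $2/K$ and each offset by
at most $1/K$. The two residuals therefore change by at most $3/K$ and
$2/K$, and the score changes by at most $5(1+\kappa)/K \le 6/K$. The
rounded pair is a regular member that avoids $T$. \qedhere
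\end{itemize}
\end{proof}

We turn to matchings. Long members were useful against transversals,
but they take up too much room to appear in a matching of size $n$.

\begin{lemma}
\label{lem:nu}
$\nu(\F) = n$, and every matching of size $n$ consists of regular
members.
\end{lemma}

\begin{proof}
A regular member $I \cup J$ with residuals $u$ and $w$ has
\[
|I| + |J| \ge 2 + u + w - \frac{\delta}{B}
\ge 2 - \frac{6}{K} - \frac{\delta}{B} > 2 - \delta.
\]
So every member has total length greater than $2-\delta$. The members
of a matching have total length at most $2n$. Since
$(n+1)(2-\delta) > 2n$, we have $\nu(\F) \le n$. Tardos's theorem and
Lemma~\ref{lem:tau} give $\nu(\F) \ge n - 1/2$, so $\nu(\F) = n$.
Finally, $n$ members that include a long one have total length at least
$2 + \eta + (n-1)(2-\delta)$, which exceeds $2n$ because
$\eta = n\delta$.
\end{proof}

The next lemma is where the penalty in the score is used. The push and
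pull intervals of a gadget read slightly different offsets, and a
matching could try to save length from the difference. Because
$\lambda < \kappa$, the saving is always smaller than the cost of
creating it.

\begin{lemma}
\label{lem:decode}
From any matching of size $n$ in $\F$, a solution of the two-sided
system can be computed in polynomial time.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:nu}, every interval used by the matching fits a slot.
Two intervals that fit the same slot share its midpoint. Hence each
slot $s$ of each track is fitted by exactly one interval $I_s$ of the
matching, and these intervals appear in the order of their slots. Let
$u_s$ be the residual of $I_s$ in the member that contains it. Put
\[
U = \sum_s |u_s|, \qquad
\Gamma = 2n - \sum_s |I_s| = -\sum_s e(I_s), \qquad
E = U + \Gamma,
\]
where $s$ runs over the slots of both tracks. Thus $\Gamma \ge 0$ is the
total length of the gaps that the matching leaves in the two copies of
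$[0,n]$. For every slot $s$,
\begin{equation}
\label{eqn:offset}
o(I_s) = \sum_{s' \text{ before } s} e(I_{s'})
+ (\text{total length of the gaps before } I_s),
\end{equation}
where both parts refer to the track of $s$.

The interval in the push slot of a gadget $G$ must be paired with an
interval in a reader slot of $G$. Let $a_G$ be the offset of that
reader interval. Define $b_G$ in the same way for the pull slot. By the
definition of residuals,
\begin{equation}
\label{eqn:excess}
e(I_s) = \begin{cases}
u_s + \psi_G(a_G) & \text{if $s$ is the push slot of $G$,}\\
u_s - \psi_G(b_G) & \text{if $s$ is the pull slot of $G$,}\\
u_s & \text{if $s$ is plain.}
\end{cases}
\end{equation}

\BfPara{Residuals and gaps are small}
The reader slots of $G$ are consecutive and plain. By
(\ref{eqn:offset}), $|a_G - b_G|$ is at most the sum of $|u_s|$ over
these three slots plus the lengths of the two gaps between their
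intervals. No slot or gap is counted for two different gadgets.
Therefore
\begin{equation}
\label{eqn:Delta}
\Delta := \sum_G |\psi_G(a_G) - \psi_G(b_G)| \le \lambda E.
\end{equation}
Summing (\ref{eqn:excess}) over all slots gives
$\sum_s u_s \le -\Gamma + \Delta$. Summing the scores of the $n$
members gives $\sum_s u_s - \kappa U \ge -6n/K$. Hence
\[
\kappa E \le \kappa U + \Gamma \le \frac{6n}{K} + \Delta
\le \frac{6n}{K} + \lambda E.
\]
Since $\kappa - \lambda = 1/200$, we conclude that $E \le 1200n/K$.

\BfPara{The offsets solve the system}
Assign to each variable $z$ the value
\[
z = \frac{1}{\delta}\sum_{G \text{ with target } z} \psi_G(a_G).
\]
Let $s$ be a reader slot in the block of $z$, and substitute
(\ref{eqn:excess}) into (\ref{eqn:offset}). Each earlier block contains
both the push slot and the pull slot of every gadget that targets its
variable. So the $\psi$-terms from earlier blocks add up to at most
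$\Delta$ in absolute value. In the block of $z$, all push slots come
before $s$ and all pull slots come after it, so the $\psi$-terms from
this block add up to exactly $\delta z$. The residuals and the gaps
contribute at most $E$ in absolute value. Thus
$|o(I_s) - \delta z| \le E + \Delta \le 2E$.

In particular, every gadget $G$ of a term $\theta$ satisfies
\[
\Bigl|\frac{a_G}{\delta} - \src(\theta)\Bigr| \le \frac{2E}{\delta}
\le \frac{2400}{n^2}.
\]
By the definition of $\psi_G$,
\[
z = \sum_{\theta \text{ with target } z} \ \frac{1}{B}
\sum_{G \text{ of } \theta} \phi_\theta(a_G/\delta).
\]
There are at most two terms $\theta$ here, and each $\phi_\theta$ is
6-Lipschitz. So the left side of (\ref{eqn:system}) is at most
$28800/n^2 < 1/20$.
\end{proof}

Putting the lemmas together gives our main result.

\begin{theorem}
\label{thm:main}
\Tardos\ is \PPAD-hard. This holds even for families with
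$\tau = 2\nu - 1$ that are given together with a minimum transversal.
\end{theorem}

\begin{proof}
Given a two-sided system, construct $\F$. Lemmas~\ref{lem:tau}
and~\ref{lem:nu} show that $\tau(\F) = 2\nu(\F) - 1$ and provide a
minimum transversal. Any solution $(M,T)$ of \Tardos\ has
$2|M| \ge |T| \ge 2n-1$, so $|M| = n$. By Lemma~\ref{lem:decode} it
yields a solution of the system, and Lemma~\ref{lem:system} completes
the proof.
\end{proof}

\begin{theorem}
\label{thm:balanced}
For every fixed $\xi > 0$, \Balanced\ is \PPAD-hard on families in
which every interval has length between $1-\xi$ and $1+\xi$.
\end{theorem}

\begin{proof}
By taking disjoint copies of the system, we may assume that
$n \ge 5/\xi$. Let $\F'$ consist of the members of $\F$ whose two
intervals both have length within $5/n$ of 1, and let $t = n-1$.

Consider a set with at most $t$ points on each track. As before, we may
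assume that it has exactly $t$ points in $(0,n)$ on each track. Follow
the proof of Lemma~\ref{lem:tau} with $r = 0$, so that
$L_1, L_2 \ge 1$. In Case 1, shrink the longest cell on track $k$ to
length $\min(L_k, 1+2\eta)$ before rounding. The two lengths still add
up to at least $2+2\eta$, and the resulting long member is in $\F'$. In
Case 2, every rounded cell has length within $4/n + 2/K \le 5/n$ of 1,
so the resulting regular member is in $\F'$.

Thus the set is not a transversal of $\F'$. Every solution of the
instance $(\F',t)$ is therefore a matching of size $n$ in
$\F' \subseteq \F$, and Lemma~\ref{lem:decode} applies.
\end{proof}

\subsection{Approximate Solutions}
\label{sec:approx}

Theorem~\ref{thm:main} depends on the last member of the matching, so
one might hope that an additive loss makes the problem easy. The
following padding argument shows that even a large loss does not.

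\begin{theorem}
\label{thm:approx}
Fix $\epsilon$ with $0 < \epsilon \le 1$. Given a family of $N$
2-intervals, it is \PPAD-hard to find a matching $M$ and a transversal
$T$ with $|T| \le 2|M| + N^{1-\epsilon}$.
\end{theorem}

\begin{proof}
Let $\F$ be the family of Section~\ref{sec:family}, let $N_0 = |\F|$,
and let $c = (2N_0)^{\lceil 1/\epsilon \rceil}$. Place $c$ translates of
$\F$ on disjoint parts of the tracks. The resulting family has
$N = cN_0$ members, and
\[
N^{1-\epsilon} \le \frac{cN_0}{c^{\epsilon}} \le \frac{c}{2}.
\]
Every transversal has at least $c(2n-1)$ points. If $M$ had at most
$n-1$ members in each translate, then $|T| - 2|M|$ would be at least
$c$. So $M$ has $n$ members in some translate, and we apply
Lemma~\ref{lem:decode} to them.
\end{proof}

Since $|M| \le N$, it is also \PPAD-hard to achieve
$|T| \le (2 + N^{-\epsilon})|M|$. This excludes an algorithm that
achieves the ratio $2+\xi$ in time polynomial in the input length and
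$1/\xi$, unless \PPAD\ is in \FP.

\section{Existence and Membership in PPAD}
\label{sec:member}

The proof in this section is Kaiser's argument \cite{Kaiser}, which
equalizes the weights of the cells on each track; see also
\cite{BMZ,BGMS}. We write it with a piecewise linear map so that we can
apply the following result of Etessami and Yannakakis.

\begin{theorem}[\cite{EY}]
\label{thm:linear}
Let a map from $[0,1]^d$ to itself be given by a circuit with rational
constants and gates for addition, subtraction, maximum, minimum and
multiplication by rational constants. Then the map has a rational fixed
point of polynomial bit length, and finding one is in \PPAD.
\end{theorem}

\begin{theorem}
\label{thm:complete}
\Tardos\ and \Balanced\ are \PPAD-complete.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:main} and~\ref{thm:balanced}, only membership
remains. Rescale the tracks so that all members lie in $(0,1)$.

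\BfPara{The balanced problem}
Take variables $p_1, \ldots, p_t$ and $q_1, \ldots, q_t$ in $[0,1]$,
not necessarily in increasing order. Set $p_0 = q_0 = 0$ and
$p_{t+1} = q_{t+1} = 1$. Write a member $F$ as $[a_F,b_F]$ on track 1
and $[c_F,d_F]$ on track 2. For $0 \le i,j \le t$, let
\[
w_{ij} = \max_{F \in \F}\,
\bigl(\min(a_F - p_i,\ p_{i+1} - b_F,\ c_F - q_j,\ q_{j+1} - d_F)\bigr)^+ .
\]
Thus $w_{ij} > 0$ exactly when some member lies in $(p_i,p_{i+1})$ on
track 1 and in $(q_j,q_{j+1})$ on track 2. Let $R_i = \sum_j w_{ij}$ and
$C_j = \sum_i w_{ij}$. Consider the map
\[
p_i \mapsto \clip(p_i + R_i - R_{i-1}), \qquad
q_j \mapsto \clip(q_j + C_j - C_{j-1}) \qquad (1 \le i,j \le t).
\]
It has a circuit of polynomial size as in Theorem~\ref{thm:linear}.

At a fixed point, $R_i = R_{i-1}$ for each $i$. This is immediate if
$0 < p_i < 1$. If $p_i = 0$, then $R_i \le R_{i-1} = 0$, and if
$p_i = 1$, then $R_{i-1} \le R_i = 0$. The same argument applies to the
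$C_j$. So all row sums and column sums of the square matrix $(w_{ij})$
equal a common number $\rho$.

Suppose that $\rho = 0$. We claim that the points $p_1, \ldots, p_t$ and
$q_1, \ldots, q_t$ form a transversal. If a member $F$ avoids them, let
$i$ be the largest index with $p_i < a_F$. Then $i \le t$ and
$p_{i+1} > b_F$. Choosing $j$ in the same way gives $w_{ij} > 0$, a
contradiction.

Suppose that $\rho > 0$. Every row and column has a positive entry, so
$p_0 < \cdots < p_{t+1}$ and $q_0 < \cdots < q_{t+1}$. The matrix
$(w_{ij}/\rho)$ is doubly stochastic. Hence there is a permutation $\pi$
with $w_{i,\pi(i)} > 0$ for all $i$, and it can be found by bipartite
matching. The members that witness these $t+1$ entries are pairwise
disjoint.

\BfPara{Tardos's inequality}
Solve \Balanced\ for all of $t = 0, 1, \ldots, |\F|$ at once, by finding
a fixed point of the product of the maps above. The answer is a
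matching for $t = 0$ and a transversal for $t = |\F|$. Let $t$ be the
least value for which the answer is a transversal $T$. The answer for
$t-1$ is then a matching $M$ of size $t$, and $|T| \le 2t = 2|M|$.
\end{proof}

\section{Concluding Remarks}

Tardos's theorem is a statement about a finite list of intervals, yet
finding the objects that it promises is as hard as finding a Brouwer
fixed point. All of this difficulty can be placed in the matching. Our
results compare the matching with $\tau/2$, so they do not exclude an
efficient algorithm that finds a matching of size $\nu/2$.

Several questions remain.

\begin{itemize}
\item Can a pair with $|T| \le (2+\xi)|M|$ be found in polynomial time
for every \emph{constant} $\xi > 0$? The recent PCP theorem for \PPAD\
\cite{PCP} suggests a route to hardness. However, our reduction keeps
the cells near their slots by taking $\eta$ polynomially small, and it
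does not give a constant gap.

\item When both intervals lie on one common line, Kaiser's bound is
$\tau \le 3\nu$. Is the corresponding search problem \PPAD-hard? Our
argument relies on a matching that fills both tracks, and this is not
forced when the ratio is 3.

\item Theorem~\ref{thm:balanced} applies to rectangles arbitrarily
close to unit squares. What is the complexity of \Balanced\ for exact
unit squares?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AHZ}
R.~Aharoni, R.~Holzman, and S.~Zerbib.
\newblock Edge-covers in $d$-interval hypergraphs.
\newblock arXiv:1605.01942, 2016.

\bibitem{AKZ}
R.~Aharoni, T.~Kaiser, and S.~Zerbib.
\newblock Fractional covers and matchings in families of weighted $d$-intervals.
\newblock arXiv:1402.2064, 2014.

\bibitem{Alon}
N.~Alon.
\newblock Piercing $d$-intervals.
\newblock {\em Discrete and Computational Geometry}, 19(3):333--334, 1998.

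\bibitem{BHNSS}
R.~Bar-Yehuda, M.~M. Halld\'orsson, J.~Naor, H.~Shachnai, and I.~Shapira.
\newblock Scheduling split intervals.
\newblock {\em SIAM Journal on Computing}, 36(1):1--15, 2006.

\bibitem{BGMS}
S.~Ben-David, E.~Grant, W.~Ma, and M.~Sharpe.
\newblock The approximability and integrality gap of interval stabbing and independence problems.
\newblock In {\em CCCG}, 2012.

\bibitem{BMZ}
A.~Bj\"orner, J.~Matou\v{s}ek, and G.~M. Ziegler.
\newblock Using Brouwer's fixed point theorem.
\newblock arXiv:1409.7890, 2014.

\bibitem{Csaji}
G.~Cs\'aji.
\newblock Finding integral stable matchings is PPAD-complete: Unimodular hypergraphs, network $b$-matchings, and kernels in perfect graphs.
\newblock arXiv:2611.28976, 2026.

\bibitem{DFHM}
A.~Deligkas, J.~Fearnley, A.~Hollender, and T.~Melissourgos.
\newblock Pure-Circuit: Tight inapproximability for PPAD.
\newblock arXiv:2209.15149. Preliminary version in {\em FOCS}, 2022.

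\bibitem{DQS}
X.~Deng, Q.~Qi, and A.~Saberi.
\newblock Algorithmic solutions for envy-free cake cutting.
\newblock {\em Operations Research}, 60(6):1461--1476, 2012.

\bibitem{EY}
K.~Etessami and M.~Yannakakis.
\newblock On the complexity of Nash equilibria and other fixed points.
\newblock {\em SIAM Journal on Computing}, 39(6):2531--2597, 2010.

\bibitem{GIK}
D.~R. Gaur, T.~Ibaraki, and R.~Krishnamurti.
\newblock Constant ratio approximation algorithms for the rectangle stabbing problem and the rectilinear partitioning problem.
\newblock {\em Journal of Algorithms}, 43(1):138--152, 2002.

\bibitem{GL}
A.~Gy\'arf\'as and J.~Lehel.
\newblock A Helly-type problem in trees.
\newblock In {\em Combinatorial Theory and its Applications}, North-Holland, 1970.

\bibitem{Kaiser}
T.~Kaiser.
\newblock Transversals of $d$-intervals.
\newblock {\em Discrete and Computational Geometry}, 18(2):195--203, 1997.

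\bibitem{KRS}
Y.~Kawase, B.~Roy, and M.~A. Sanpui.
\newblock PPAD-completeness of contiguous envy-free cake cutting with additive valuations.
\newblock arXiv:2610.19690, 2026.

\bibitem{MS}
S.~Mackenzie and M.~Suzuki.
\newblock Nearly settling the complexity of connected $\varepsilon$-envy-free cake cutting.
\newblock arXiv:2611.20890, 2026.

\bibitem{MZ}
D.~McGinnis and S.~Zerbib.
\newblock Using the KKM theorem.
\newblock arXiv:2408.03921, 2024.

\bibitem{PCP}
OpenAI.
\newblock The PCP-for-PPAD conjecture: a quasilinear reduction.
\newblock Preprint, github.com/openai/math, September 2026.

\bibitem{Papadimitriou}
C.~H. Papadimitriou.
\newblock On the complexity of the parity argument and other inefficient proofs of existence.
\newblock {\em JCSS}, 48(3):498--532, 1994.

\bibitem{Tardos}
G.~Tardos.
\newblock Transversals of 2-intervals, a topological approach.
\newblock {\em Combinatorica}, 15(1):123--134, 1995.

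\end{thebibliography}
\end{document}
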